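\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\tn}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Radius and diameter of slices]{Radius and diameter of slices: an elementary example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rueda Zoca's theorem that there is a Banach space whose slices all have radius $1$ while the infimum of their diameters is also $1$. The space is $c_0\oplus\mathbb R$ with the norm $\sup_n\max\{|x(n)|,|x(n)-t|\}$, and both properties can be read off this formula. The same argument renorms every Banach space containing $c_0$ so that all non-empty relatively weakly open subsets of the unit ball have radius $1$ and the infimum of the diameters of slices is $1$. We also shorten the proof of Rueda Zoca's renorming theorem for spaces with the Daugavet property.
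\end{abstract}

\maketitle

\section{Introduction}

Slices of small diameter are the geometric content of the Radon--Nikod\'ym property, while slices of maximal size are typical of the diameter two properties and of the Daugavet property. There are two natural ways to measure that size. One is the diameter. The other is the \emph{radius}, which for a non-empty bounded subset $A$ of a Banach space $X$ is
$$r(A):=\inf_{z\in X}\ \sup_{a\in A}\|a-z\|.$$
Plainly $r(A)\leq\diam(A)\leq 2r(A)$, and $r(A)\leq 1$ if $A\subseteq B_X$. As in \cite{rz}, we put
\begin{align*}
r(X)&:=\inf\{r(S): S\text{ is a slice of }B_X\},\\
d(X)&:=\inf\{\diam(S): S\text{ is a slice of }B_X\}.
\end{align*}
The space $X$ has the \emph{r-big slice property (r-BSP)} if $r(X)=1$, and in that case $1\leq d(X)\leq 2$.

Y.~Ivakhno, who introduced this property, asked whether it forces $d(X)=2$ \cite[p.~96]{ivakhno}. Haller, Langemets, Lima, Nadel and Rueda Zoca showed that it does not: the predual of the tree space $JT_\infty$ has the r-BSP and satisfies $d(X)\leq\sqrt2$ \cite[Theorem 3.7]{hllnr}. Rueda Zoca then reached the lowest possible value \cite[Theorem 1.1]{rz}.

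\begin{theorem}\label{theo:main}
There is a Banach space $X$ with $r(X)=d(X)=1$.
\end{theorem}

We know of two earlier proofs. The original one builds a family of tree spaces $JT_\infty^p$, identifies their preduals, estimates slices in the biduals of these preduals, and takes an $\ell_1$-sum with $p\to1$. The second is due to L\'opez-P\'erez, Mart\'inez Va\~n\'o and Rueda Zoca \cite[Theorem 1.1]{lmr}. It gives more, namely the \emph{r-big weak open property (r-BWOP)}: every non-empty relatively weakly open subset of the unit ball has radius $1$. That proof renorms $c_0\oplus\mathbb R$ by a closed convex hull involving an inductively defined set of Argyros, Odell and Rosenthal \cite{aor}, and obtains $d(X)\leq1+\delta$. It then shows that the r-BWOP passes to $\ell_1$-sums, and sums a sequence of such spaces.

The purpose of this note is to prove Theorem \ref{theo:main}, with the r-BWOP included, from one explicit formula for a norm. This is done in Section \ref{section:example}. We need no trees, inductive constructions, convex hulls or infinite sums, and the only fact about $c_0$ that we use is that its unit vectors are weakly null. The closest earlier work is \cite[Lemma 3.1]{lmr}; Remark \ref{rem:credit} says which ideas we share with it.

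In Section \ref{section:c0} we add one term to the formula and obtain the following result.

\begin{theorem}\label{theo:c0}
Every Banach space containing an isomorphic copy of $c_0$ has an equivalent norm with the r-BWOP for which the infimum of the diameters of the slices of the unit ball is $1$.
\end{theorem}

This improves \cite[Theorem 3.2]{lmr}, where the copy of $c_0$ is assumed to be complemented and the bound for the infimum is $1+\delta$.

The paper \cite{rz} contains a second, independent theorem. It concerns the Daugavet index of thickness $\mathcal T^{cc}(X)$ of \cite{hllnr}, which is the infimum of those $\rho>0$ such that some convex combination of slices of $B_X$ lies in a ball of radius $\rho$ centred at a point of $S_X$.

\begin{theorem}[{\cite[Theorem 1.2]{rz}}]\label{theo:daugavet}
Let $X$ have the Daugavet property and let $\varepsilon>0$. Then $X$ has an equivalent norm for which:
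\begin{enumerate}
\item some slice of the unit ball has radius less than $1$, and hence diameter less than $2$;
\item $\mathcal T^{cc}(X)\geq2-\varepsilon$.
\end{enumerate}
\end{theorem}

For completeness we prove it in Section \ref{section:daugavet}. There the renorming is that of \cite{rz}, and we only shorten the verification.

\bigskip

\textbf{Terminology:} All spaces are real. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. A \emph{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. For $f\in S_{X^*}$ and $\alpha>0$ we put $S(B_X,f,\alpha):=\{x\in B_X: f(x)>1-\alpha\}$. A \emph{convex combination of slices} is a finite sum $\sum_i\lambda_iS_i$ of slices $S_i$, with $\lambda_i\geq0$ and $\sum_i\lambda_i=1$.

\section{Construction of the space and its slices}\label{section:example}

Let $X$ be $c_0\oplus\mathbb R$ with the norm
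\begin{equation}\label{eq:norm}
\|(x,t)\|:=\sup_{n\in\mathbb N}\ \max\{|x(n)|,\,|x(n)-t|\}.
\end{equation}
Since $x(n)\to0$, we have
$$\max\{\|x\|_\infty,|t|\}\leq\|(x,t)\|\leq\|x\|_\infty+|t|.$$
So $X$ is a Banach space isomorphic to $c_0$, and the functional $f(x,t):=t$ has norm one. For $t\geq0$, formula \eqref{eq:norm} gives
\begin{equation}\label{eq:ball}
(x,t)\in B_X\iff t-1\leq x(n)\leq1\ \text{ for every }n\in\mathbb N.
\end{equation}
The interval $[t-1,1]$ shrinks to $[0,1]$ as $t$ increases to $1$, and this makes some slices narrow. Its right endpoint does not move, and this keeps the radius equal to $1$.

\begin{proposition}\label{prop:diam}
If $0<\alpha<1$, then $\diam(S(B_X,f,\alpha))\leq1+\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:ball}, every $(x,t)$ in this slice satisfies
$$x(n)\in[-\alpha,1]\qquad\text{and}\qquad x(n)-t\in[-1,\alpha]\qquad(n\in\mathbb N).$$
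Both intervals have length $1+\alpha$. By \eqref{eq:norm}, any two points of the slice are therefore at distance at most $1+\alpha$.
\end{proof}

\begin{proposition}\label{prop:radius}
Every non-empty relatively weakly open subset $W$ of $B_X$ has radius $1$.
\end{proposition}

\begin{proof}
Take $(x,t)\in W$. Replacing $W$ by $-W$ if necessary, we may assume $t\geq0$. Let $x_n:=x+(1-x(n))e_n$, that is, change the $n$th coordinate of $x$ to $1$. Then $(x_n,t)\in B_X$ by \eqref{eq:ball}. Also $(x_n,t)\to(x,t)$ weakly, because $(e_n)$ is weakly null in $c_0$. Hence $(x_n,t)\in W$ for all large $n$. For any centre $(z,s)\in X$,
$$\|(x_n,t)-(z,s)\|\geq|1-z(n)|\longrightarrow1.$$
Thus $r(W)\geq1$. The reverse inequality holds because $W\subseteq B_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Slices are relatively weakly open, so the two propositions give $1=r(X)\leq d(X)\leq1+\alpha$ for every $0<\alpha<1$.
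\end{proof}

\begin{remark}\label{rem:credit}
The ball used in \cite[Lemma 3.1]{lmr}, which in turn draws on \cite[Theorem 2.5]{blr}, is
$$\overline{\co}\Big(K\cup-K\cup\big[(1-\varepsilon)B_{c_0\oplus_\infty\mathbb R}+\varepsilon(B_{c_0}\times\{0\})\big]\Big),\qquad 0<\varepsilon<1,$$
where $K=K_0\times\{1\}$ and $K_0$ is the Argyros--Odell--Rosenthal set. Two ideas of our proof are already present there: to place a set of non-negative sequences at height $1$, and to bound the radius by pushing a distant coordinate to $1$. In fact, since that ball contains $B_{c_0}\times\{0\}$, the last estimate in the proof of that lemma can also be sharpened to give $d=1$.

Our ball is what one gets by taking $\varepsilon=1$ and replacing $K_0$ with the whole positive part of $B_{c_0}$. The gain is that the norm then has the closed form \eqref{eq:norm}. So $K_0$ need not be constructed, and points of the ball need not be approximated or decomposed into convex combinations.
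\end{remark}

\begin{remark}
The tree spaces of \cite{rz} also have the convex point of continuity property. This is not part of Theorem \ref{theo:main}, but it is used in \cite[Theorem 3.3]{rz}. No space with the r-BWOP has that property, so our example does not replace the tree spaces for that purpose.
\end{remark}

\section{Renormings of spaces containing $c_0$}\label{section:c0}

Let $(X,\|\cdot\|)$ contain a sequence $(e_n)_{n\geq0}$ equivalent to the unit vector basis of $c_0$, and let $E$ be its closed linear span. Extend the coefficient functionals to a bounded sequence $(g_n)_{n\geq0}$ in $X^*$, and let $g$ be a weak$^*$ cluster point of this sequence. Then $g$ vanishes on $E$. So the functionals $f_n:=g_n-g$ are bounded in norm by some $M$ and satisfy
\begin{equation}\label{eq:biorth}
f_n(e_k)=\delta_{nk},\qquad \liminf_n|f_n(z)|=0\quad\text{for every }z\in X.
\end{equation}
We let $f_0$ play the role of $t$ in \eqref{eq:norm}, and define
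$$\tn{x}:=\max\Big\{\sup_{n\geq1}|f_n(x)|,\ \ \sup_{n\geq1}|f_n(x)-f_0(x)|,\ \ |f_0(x)|+\dist(x,E)\Big\},$$
where the distance is taken in the original norm.

\begin{proof}[Proof of Theorem \ref{theo:c0}]
Clearly $\tn{\cdot}$ is a continuous seminorm. Choose $C$ such that $\|u\|\leq C\sup_{n\geq0}|f_n(u)|$ for all $u\in E$. For $x\in X$ and $u\in E$ we get
$$\|x\|\leq\|x-u\|+C\sup_{n\geq0}|f_n(u)|\leq(1+CM)\|x-u\|+C\tn{x}.$$
Taking the infimum over $u$ yields $\|x\|\leq(1+CM+C)\tn{x}$, so $\tn{\cdot}$ is an equivalent norm. Let $B$ be its unit ball.

Let $W\subseteq B$ be non-empty and relatively weakly open, and take $x\in W$. By symmetry we may assume $f_0(x)\in[0,1]$. For $n\geq1$ put $x_n:=x+(1-f_n(x))e_n$. Then $f_n(x_n)=1$, while $\dist(x_n,E)=\dist(x,E)$ and $f_k(x_n)=f_k(x)$ for $k\neq n$. Hence $x_n\in B$. Since $x_n\to x$ weakly, $x_n\in W$ for all large $n$. By \eqref{eq:biorth}, every $z\in X$ satisfies
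$$\limsup_n\tn{x_n-z}\geq\limsup_n|1-f_n(z)|\geq1.$$
So $W$ has radius $1$. In particular, every slice of $B$ has diameter at least $1$.

Finally, let $0<\alpha\leq\frac12$ and consider the slice $\{x\in B: f_0(x)>1-\alpha\}$, which contains $e_0$. Its points satisfy, for all $n\geq1$,
\begin{gather*}
f_n(x)\in[-\alpha,1],\qquad f_n(x)-f_0(x)\in[-1,\alpha],\\
f_0(x)\in[1-\alpha,1],\qquad \dist(x,E)\leq\alpha.
\end{gather*}
Its diameter is therefore at most $\max\{1+\alpha,3\alpha\}=1+\alpha$.
\end{proof}

\section{Renormings of Daugavet spaces}\label{section:daugavet}

We use the following known characterisation (see the proof of \cite[Lemma 3]{shv}, and \cite[Section 1]{hllnr}). A space $X$ has the Daugavet property if and only if, for all $x\in S_X$, all $\theta>0$ and every convex combination of slices $D$ of $B_X$, there is $u\in D$ with $\|x-u\|>2-\theta$.

Let $X$ be such a space and let $\varepsilon>0$. Put $\theta:=\min\{\varepsilon,1\}/7$, and fix $x_0\in S_X$ and $f\in S_{X^*}$ with $f(x_0)=1$. Define
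$$B:=\big\{x\in X: \|x-2sx_0\|+|s|\leq1\text{ for some }s\in[-\theta,\theta]\big\}.$$
This set is symmetric. It is convex because the defining expression is convex in $(x,s)$, and closed because $[-\theta,\theta]$ is compact. Moreover $B_X\subseteq B\subseteq(1+\theta)B_X$. So $B$ is the unit ball of a norm $\tn{\cdot}$ with
$$\tn{x}\leq\|x\|\leq(1+\theta)\tn{x}\qquad(x\in X).$$
Up to a scalar multiple, $B$ is the ball of \cite[Section 4]{rz} with $\delta=1$. We have written it as the union of the balls $2sx_0+(1-|s|)B_X$, $|s|\leq\theta$.

\begin{proof}[Proof of Theorem \ref{theo:daugavet}]
(1) The set $S:=\{x\in B: f(x)>1+\frac34\theta\}$ contains $(1+\theta)x_0$, so it is a slice of $B$. Let $x\in S$, and let $s$ be as in the definition of $B$. Then $f(x)\leq1+2s-|s|\leq1+s$, so $s>\frac34\theta$. Therefore
$$\tn{x-2\theta x_0}\leq\|x-2\theta x_0\|\leq(1-s)+2(\theta-s)<1-\tfrac14\theta.$$
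Hence $r(S)<1$.

(2) Let $\tn{x}=1$ and let $\sum_i\lambda_iS_i$ be a convex combination of slices of $B$. For each $i$ choose $s_i\in[-\theta,\theta]$ such that $S_i$ meets $\phi_i(B_X)$, where $\phi_i(u):=2s_ix_0+(1-|s_i|)u$. Since $\phi_i$ is affine and maps $B_X$ into $B$, the set $T_i:=\{u\in B_X:\phi_i(u)\in S_i\}$ is a slice of $B_X$. Note that $\|\phi_i(u)-u\|\leq3\theta$ for $u\in B_X$, and that $x':=x/\|x\|$ satisfies $\|x-x'\|\leq\theta$.

By the Daugavet property there are $u_i\in T_i$ with $\|x'-\sum_i\lambda_iu_i\|>2-\theta$. The point $y:=\sum_i\lambda_i\phi_i(u_i)$ belongs to $\sum_i\lambda_iS_i$, and
$$\tn{x-y}\geq\frac{\|x-y\|}{1+\theta}>\frac{2-5\theta}{1+\theta}\geq2-7\theta\geq2-\varepsilon.$$
Thus $\mathcal T^{cc}(X,\tn{\cdot})\geq2-\varepsilon$.
\end{proof}

\end{document}
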